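\documentclass[11pt,letterpaper]{amsart}

\usepackage{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\title[Partially hyperbolic automorphisms of K\"ahler threefolds]
{Partially hyperbolic automorphisms of K\"ahler threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the holomorphic partially hyperbolic diffeomorphisms of compact K\"ahler threefolds. Up to finite covers and iterates, they are affine maps of tori, skew products on $\PP^1$-bundles, or fiberwise Anosov maps on families of $2$-tori over a curve. The last class disproves two conjectures of Xu and Zhang \cite{XZ}, and the classification proves their real-analyticity conjecture for K\"ahler threefolds.
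\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $X$ be a compact connected Riemannian manifold. A diffeomorphism $f$ of $X$ is \emph{partially hyperbolic} if $Df$ preserves a continuous splitting into nonzero bundles
\[
 TX=E^s\oplus E^c\oplus E^u
\]
such that, for some $k\ge1$ and all unit vectors $v^s,v^c,v^u$ of these bundles at a common point,
\[
 \|Df^kv^s\|<\min\{1,\|Df^kv^c\|\},\qquad \max\{1,\|Df^kv^c\|\}<\|Df^kv^u\|.
\]
It is \emph{dynamically coherent} if $E^{cs}=E^s\oplus E^c$ and $E^{cu}=E^c\oplus E^u$ are tangent to invariant foliations. For smooth maps the three bundles are in general only H\"older continuous, and coherence can fail.

Holomorphic maps leave much less freedom. Ghys \cite[Theorem~A]{Ghy} showed that a holomorphic Anosov diffeomorphism of a compact complex surface is a linear automorphism of a complex torus. Zhang \cite{Zha} recently obtained the same conclusion for threefolds, after work of Cantat \cite{Can} on projective manifolds. Complex dimension three is also the first in which partial hyperbolicity occurs. A dominated splitting is determined by the dimensions of its summands, so it is preserved by the complex structure, and on a threefold $E^s,E^c,E^u$ are complex line bundles. Xu and Zhang \cite[Conjectures~2--4]{XZ} made the following conjectures about a holomorphic partially hyperbolic diffeomorphism $f$ of a compact complex manifold $X$.

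\begin{quote}\itshape
\textup{(C1)} If $X$ is a threefold, then up to a finite cover $f$ is a torus automorphism, a holomorphic skew product over a linear Anosov automorphism, or a time-$t$ map of a holomorphic Anosov flow.

\textup{(C2)} The center distribution is real analytic.

\textup{(C3)} If $X$ is K\"ahler, the center distribution is holomorphic.
\end{quote}

They proved these statements on threefolds when $E^c$ is tangent to a fibration with compact fibers. Abouanass \cite{Abo} studies a related problem for transversely holomorphic flows. In this paper we classify all such maps on K\"ahler threefolds, with no assumption on the center distribution.

\begin{mainthm}\label{thm:main}
Let $f$ be a holomorphic partially hyperbolic diffeomorphism of a compact K\"ahler threefold $X$. After passing to a finite \'etale cover of $X$ and a lift of an iterate of $f$, one of the following holds.
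\begin{enumerate}[\upshape(i)]
\item $X$ is a complex torus and $f$ is affine.
\item $X$ is a holomorphic $\PP^1$-bundle over a complex $2$-torus, the fibers are tangent to $E^c$, and $f$ covers a hyperbolic automorphism.
\item There is a holomorphic submersion from $X$ onto a curve of genus at least two, with a section, whose fibers are complex $2$-tori. The map $f$ acts on each fiber as a hyperbolic linear automorphism.
\end{enumerate}
In every case $f$ is dynamically coherent and $E^c$ is real analytic. Moreover, $E^c$ fails to be holomorphic exactly when \textup{(iii)} holds and the family of tori is not locally trivial.
\end{mainthm}

In particular, (C2) holds for K\"ahler threefolds. The exceptional case of Theorem~\ref{thm:main} does occur.

\begin{mainthm}\label{thm:example}
There is a partially hyperbolic automorphism of a smooth projective threefold whose center distribution is not holomorphic on any nonempty open set. Consequently, \textup{(C1)} and \textup{(C3)} are false.
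\end{mainthm}

\subsection{Strategy of the proof}
Let $\lambda_j(f)$ be the spectral radius of $f^*$ on $H^{j,j}(X,\R)$. On a threefold, Poincar\'e duality gives $\lambda_2(f)=\lambda_1(f^{-1})$, so one of $f$ and $f^{-1}$ satisfies $\lambda_1\ge\lambda_2$.

\subsubsection*{Integrability}
The hardest case is that of Calabi--Yau threefolds, where birational geometry supplies no invariant fibration. There we first have to construct a foliation.

\begin{theorem}\label{thm:int}
Let $f$ be a holomorphic partially hyperbolic diffeomorphism of a compact K\"ahler threefold. Assume that $f$ preserves a smooth volume form and that $\lambda_1(f)\ge\lambda_2(f)$. Then $E^{cs}$ is tangent to a foliation by complex surfaces, and every curve tangent to $E^{cs}$ lies in a leaf.
\end{theorem}

The starting point is the main idea of \cite[Section~4]{Zha}. Zhang approximates an invariant bundle by iterates of a smooth one, and bounds the squared antiholomorphic derivative of the $n$th approximation by an exponentially small multiple of the Jacobian of $f^n$. The integral of the Jacobian does not depend on $n$, so these derivatives tend to zero in $L^2$ and the bundle is holomorphic.

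By Theorem~\ref{thm:example}, the same conclusion is false in our setting. We therefore replace the volume by a Green current $T$, and differentiate only along $E^{cs}$. The role of the Jacobian is played by
\[
 T\wedge(f^n)^*\omega\wedge\omega,
\]
where $\omega$ is a K\"ahler form; its integral can be computed in cohomology. The resulting $L^2$-estimate says that $E^{cs}$ is weakly holomorphic along its own directions, with respect to a measure that may be singular. We show that this suffices to prove a Schwarz lemma before any leaves are known to exist. It makes $E^{cs}$ log-Lipschitz in the transverse direction, and integrability follows.

\subsubsection*{Calabi--Yau threefolds}
The foliation of Theorem~\ref{thm:int} is locally a holomorphic motion, so $\bar\partial E^{cs}$ is a bounded invariant tensor. We prove that this tensor is continuous, and that it vanishes either everywhere or on finitely many tori. A computation of Chern classes then gives the next statement.

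\begin{theorem}\label{thm:CY}
A simply connected compact K\"ahler threefold with trivial canonical bundle has no partially hyperbolic automorphism.
\end{theorem}

Such threefolds can have automorphisms of positive entropy \cite{OgT}.

\subsubsection*{Nonzero first Chern class}
In the remaining cases, the minimal model program and a theorem of Lesieutre \cite{Les} provide an invariant fibration, which we identify by dynamical arguments.

\begin{theorem}\label{thm:fib}
Let $f$ be a holomorphic partially hyperbolic diffeomorphism of a compact K\"ahler threefold $X$ with $c_1(X)\ne0$ in $H^2(X,\R)$. Then case \textup{(ii)} of Theorem~\ref{thm:main} holds if $X$ is uniruled, and case \textup{(iii)} holds otherwise.
\end{theorem}

\subsection{Obstructions in the non-K\"ahler case}
The K\"ahler assumption enters through the Green current, the Hodge index theorem and the minimal model program, and it cannot be dropped. Section~\ref{sec:OT} gives a partially hyperbolic automorphism of an Oeljeklaus--Toma threefold that belongs neither to the list in (C1) nor to the list in Theorem~\ref{thm:main}. We do not classify the non-K\"ahler threefolds, and we do not decide (C2) beyond K\"ahler threefolds.

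Xu and Zhang also constructed fibered systems with non-holomorphic center in every complex dimension at least five, and asked whether one exists in dimension four. Section~\ref{sec:four} shows that it does.

\subsection{Structure of the paper}
Theorems~\ref{thm:int} and~\ref{thm:CY} are proved in Sections~\ref{sec:int} and~\ref{sec:CY}. Section~\ref{sec:fib} contains the proof of Theorem~\ref{thm:fib} and deduces Theorem~\ref{thm:main}. The examples, including that of Theorem~\ref{thm:example}, are in Section~\ref{sec:ex}.

\section{Proof of Theorem~\ref{thm:int}}\label{sec:int}
In Sections~\ref{sec:int}--\ref{sec:fib}, $f$ is a holomorphic partially hyperbolic diffeomorphism of a compact K\"ahler threefold $(X,\omega)$. We identify $TX$ with $T^{1,0}X$ and write $S_n(x)$, $N_n(x)$, $U_n(x)$ for the norms of $D_xf^n$ on $E^s$, $E^c$, $E^u$. There is $0<\theta<1$ such that
\begin{equation}\label{eq:rates}
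 \max\Bigl\{S_n,\ \frac1{U_n},\ \frac{S_n}{N_n},\ \frac{N_n}{U_n}\Bigr\}\le C\theta^n,\qquad
 \|Df^n|_{E^{cs}}\|\le CN_n,\qquad \|Df^n\|\le CU_n
\end{equation}
for $n\ge0$. The letter $C$ stands for various positive constants. The bundles $E^s,E^c,E^u$ are H\"older continuous, and $E^s,E^u$ are tangent to absolutely continuous foliations $W^s,W^u$ \cite{BP,HPS}. The leaves of these foliations are complex curves.

We call holomorphic coordinates $(z,w)\in\C^2\times\C$ near the origin \emph{adapted} if
\[
 E^{cs}=\ker\eta,\qquad \eta=dw-p\cdot dz=dw-p_1dz_1-p_2dz_2,\qquad |p|<1.
\]
The function $p$ is continuous, and $E^{cs}$ is spanned by $V_j=\partial_{z_j}+p_j\partial_w$ for $j=1,2$.

Locally in $y\in X$, there is a continuous family of adapted charts $\Psi_y$ of uniform size, centered at $y$, in which $\{z=0\}$ lies in $W^u(y)$. To obtain it, take a chart whose axes are tangent to $E^{cs}$ and $E^u$ at one point, write $W^u_{\rm loc}(y)$ as a graph $z=\gamma_y(w)$, and use the coordinates $(z-\gamma_y(w),w-w(y))$.

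\subsection{A directed Green current}
Green currents of automorphisms are studied in general in \cite{DS}. We give a direct construction, which also shows that the current is directed by $E^{cs}$. Put $\lambda=\lambda_1(f)$.

\begin{lemma}\label{lem:green}
We have $\lambda>1$. There is a nonzero positive closed $(1,1)$-current $T$ with nef class such that $f^*T=\lambda T$ and, in each adapted chart, $T=\sigma\, i\eta\wedge\bar\eta$ for a positive measure $\sigma$.
\end{lemma}

\begin{proof}
Let $a_n=\int_X(f^n)^*\omega\wedge\omega^2$. The integrand is comparable to $U_n^2\,\omega^3$, so $a_n\ge C^{-1}\theta^{-2n}$. Since $[\omega]$ is an interior point of the invariant K\"ahler cone, $a_n$ is also comparable to the norm of $(f^n)^*$ on $H^{1,1}$. Hence $a_n^{1/n}\to\lambda>1$ and $a_n\ge C^{-1}\lambda^n$. For $t>\lambda$ set
\[
 M_t=\sum_{n\ge0}t^{-n}a_n,\qquad T_t=M_t^{-1}\sum_{n\ge0}t^{-n}(f^n)^*\omega.
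\]
These currents have mass one, $f^*T_t=tT_t-tM_t^{-1}\omega$, and $M_t\to\infty$ as $t\downarrow\lambda$. Any limit $T$ is therefore positive, closed and nonzero, has nef class, and satisfies $f^*T=\lambda T$.

By \eqref{eq:rates}, on a compact part of an adapted chart,
\[
 \int(f^n)^*\omega\wedge i\eta\wedge\bar\eta\wedge\omega\le C\int_XN_n^2\,\omega^3\le C\theta^{2n}a_n.
\]
The series $\sum\lambda^{-n}\theta^{2n}a_n$ converges, so $T\wedge i\eta\wedge\bar\eta\wedge\omega=0$. Thus the density of $T$ with respect to its trace measure is a semipositive form with zero trace on $E^{cs}$. Such a form is a multiple of $i\eta\wedge\bar\eta$.
\end{proof}

For the rest of this section we impose the assumptions of Theorem~\ref{thm:int}.

\begin{lemma}\label{lem:mass}
The current $T$ has continuous local potentials, and $T\wedge T=0$. Moreover, there is an integer $d$ such that, for all $n\ge0$,
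\begin{equation}\label{eq:mass}
 \int_XN_n^2\;T\wedge\omega^2\le C(n+1)^d\Bigl(\frac{\lambda_2(f)}{\lambda_1(f)}\Bigr)^n\le C(n+1)^d.
\end{equation}
\end{lemma}

\begin{proof}
Write $T=\alpha+dd^cG$ with $\alpha$ smooth and $G\in L^1$, and write $f^*\alpha=\lambda\alpha+dd^c\varphi$ with $\varphi$ smooth. After adding a constant to $\varphi$, invariance gives $\lambda G=\varphi+G\circ f$. Since $f$ preserves a volume, $\lambda^{-n}G\circ f^n\to0$ in $L^1$. Hence $G=\sum_{n\ge0}\lambda^{-n-1}\varphi\circ f^n$ is continuous.

The Bedford--Taylor product $T\wedge T$ \cite{BT} is then a positive closed current in the class $[T]^2$. This class is multiplied by $\lambda^2>\lambda_2(f)$ under $f^*$, so it is zero. Thus $T\wedge T=0$.

Because $T$ is directed by $E^{cs}$, we have the inequality of measures
\[
 N_n^2\;T\wedge\omega^2\le C\,T\wedge(f^n)^*\omega\wedge\omega.
\]
The total mass of $T\wedge(f^n)^*\omega\wedge\omega$ is $\lambda^{-n}\,(f^n)^*([T][\omega])\cdot[\omega]$, which gives \eqref{eq:mass}.
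\end{proof}

Fix an adapted chart. Testing $dT=0$ against $\phi\,d\bar z_1\wedge dz_2\wedge d\bar z_2$ and the three similar forms gives
\begin{equation}\label{eq:closed}
 \int V_j\phi\,d\sigma=\int\ol V_j\phi\,d\sigma=0\qquad(\phi\in C^1_c,\ j=1,2).
\end{equation}

\begin{lemma}\label{lem:slices}
There are measures $\sigma_z$ in the variable $w$, weakly continuous in $z$, such that $\sigma=\int\sigma_z\,d\mathrm{Leb}(z)$. For a $C^1$ path $\gamma$ in the $z$-space and a $C^1$ family of test functions $\psi_t(w)$,
\begin{equation}\label{eq:transport}
 \frac d{dt}\int\psi_t\,d\sigma_{\gamma(t)}
 =\int\bigl(\partial_t\psi_t+d\psi_t(p\cdot\dot\gamma)\bigr)\,d\sigma_{\gamma(t)}.
\end{equation}
Moreover, $\supp T=X$, and every $\sigma_z$ has full support.
\end{lemma}

\begin{proof}
For a smooth test function $\psi(w)$, let $m_\psi$ be the image of $\psi\sigma$ under $(z,w)\mapsto z$. By \eqref{eq:closed}, $\partial_{z_j}m_\psi$ is the image of $(p_j\partial_w\psi)\sigma$, and similarly for $\partial_{\bar z_j}$. Hence $|\nabla m_\psi|\le Cm_{\psi'}$ for any test function $\psi'\ge0$ that equals one on $\supp\psi$. Repeated use of the Sobolev embedding, for all $\psi$ at once, shows that each $m_\psi$ is a locally Lipschitz function. The positive functionals $\psi\mapsto m_\psi(z)$ define the measures $\sigma_z$. The formula for the derivatives of $m_\psi$ now shows that they are continuous, and gives \eqref{eq:transport}.

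Apply \eqref{eq:transport} along a unit speed segment, with $\psi_t(w)=g(|w-w_0|-t)$. Here $g$ is smooth and nonincreasing, and equals $1$ on $(-\infty,\eps]$ and $0$ on $[2\eps,\infty)$. Since $|p|<1$, the integral is nondecreasing. Letting $\eps\to0$ gives, for $z$ near $z_0$,
\begin{equation}\label{eq:speed}
 w_0\in\supp\sigma_{z_0}\quad\Longrightarrow\quad \operatorname{dist}(w_0,\supp\sigma_z)\le|z-z_0|.
\end{equation}

The set $\Lambda=\supp T$ is compact and invariant. If $y$ is close to $\Lambda$, then \eqref{eq:speed} in the chart $\Psi_y$ shows that $W^u(y)$ meets $\Lambda$. Hence $\operatorname{dist}(f^{-n}y,\Lambda)\to0$. By Poincar\'e recurrence, almost every such $y$ belongs to $\Lambda$. So $\Lambda$ is open, and $\Lambda=X$. The points $(z_0,w_0)$ with $w_0\in\supp\sigma_{z_0}$ are therefore dense, and \eqref{eq:speed} gives the last assertion.
\end{proof}

\subsection{The $L^2$-estimate}
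Choose a smooth field of complex planes $P_0\subset TX$ transverse to $E^u$, and put $P_n(x)=(D_xf^n)^{-1}P_0(f^nx)$. We view $P_n$ as a section of the holomorphic bundle of planes in $TX$. Its antiholomorphic derivative is a $(0,1)$-form with values in $\Hom(P_n,TX/P_n)$. As $f$ is holomorphic, the chain rule reads
\begin{equation}\label{eq:chain}
 (\bar\partial P_n)(\bar v)=Q_n^{-1}\circ(\bar\partial P_0)\bigl(\ol{Df^nv}\bigr)\circ Df^n|_{P_n},
\end{equation}
where $Q_n\colon TX/P_n\to TX/P_0$ is induced by $Df^n$.

\begin{lemma}\label{lem:L2}
In an adapted chart there are smooth maps $p^n$ such that $p^n\to p$ locally uniformly and $\ol V_jp^n\to0$ in $L^2_{\rm loc}(\sigma)$ for $j=1,2$.
\end{lemma}

\begin{proof}
The field $P_0$ is the graph of a bounded map $E^{cs}\to E^u$, so $P_n$ is the graph of a map of norm at most $CN_n/U_n$. Thus $P_n\to E^{cs}$ uniformly, and
\[
 \|Df^n|_{P_n}\|\le CN_n,\qquad \|Q_n^{-1}\|\le C/U_n.
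\]
On a compact part of the chart, write $P_n=\ker(dw-p^n\cdot dz)$ for large $n$. Since $V_j\in E^{cs}$, \eqref{eq:chain} gives
\[
 |\ol V_jp^n|\le CN_n^2/U_n\le C\theta^nN_n.
\]
By \eqref{eq:mass}, $\int|\ol V_jp^n|^2\,d\sigma\le C\theta^{2n}(n+1)^d\to0$.
\end{proof}

\subsection{A Schwarz lemma without leaves}
For a lamination by holomorphic graphs, the Schwarz lemma applied to the difference of two graphs shows that the slope is log-Lipschitz; see \cite{FWW}. We derive this estimate from Lemmas~\ref{lem:mass}--\ref{lem:L2}. The argument follows Ahlfors's proof of the Schwarz lemma, with a comparison principle in the style of \cite{BT} in place of the maximum principle.

After a dilation, assume that the chart contains $\{|z|\le2,\ |w|\le2\}$. Fix $j\in\{1,2\}$. On the unit ball $\mathbf B\subset\C^4$, with coordinates $(z,w,w')$, put
\begin{gather*}
 m=\int\sigma_z\otimes\sigma_z\,d\mathrm{Leb}(z),\qquad
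 V=\partial_{z_j}+p_j(z,w)\partial_w+p_j(z,w')\partial_{w'},\\
 \chi=w-w',\qquad \xi=V\chi=p_j(z,w)-p_j(z,w').
\end{gather*}
The measure $m$ is finite and has full support. For a smooth real function $\Phi$, let $\mathcal L\Phi=(\partial\bar\partial\Phi)(V,\ol V)$ be its Levi form in the direction $V$.

\begin{lemma}\label{lem:flux}
As $\eps\to0$, we have $\int_{\{|\chi|<\eps\}}|\xi|^2\,dm=o(\eps^2)$.
\end{lemma}

\begin{proof}
Let $\rho\ge0$ be a test function on $\C$ with integral one, positive on the closed unit disc, and let $\rho_\eps(a)=\eps^{-2}\rho(a/\eps)$. The convolution of $T$ with $\rho_\eps$ in the variable $w$ is the continuous form
\[
 T_\eps=\int\rho_\eps(w-w')\,i\eta'\wedge\bar\eta'\,d\sigma_z(w'),\qquad \eta'=dw-p(z,w')\cdot dz.
\]
Its potentials converge locally uniformly to a potential of $T$, so $T\wedge T_\eps\to T\wedge T=0$. Since $T_\eps$ is continuous, this product can be computed pointwise. We have $\eta\wedge\eta'=\eta\wedge\bigl((p(z,w)-p(z,w'))\cdot dz\bigr)$. Hence $\int\rho_\eps(\chi)|\xi|^2dm$ is at most a constant times the mass of $T\wedge T_\eps$ on $\{|z|\le1,|w|\le1\}$, which tends to zero.
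\end{proof}

\begin{lemma}\label{lem:comparison}
If $\Phi$ is a smooth real function on $\mathbf B$ that tends to $+\infty$ at the boundary, then
\[
 \int_{\{|\xi|>e^\Phi\}}\mathcal L\Phi\,dm\ge0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:transport} and the Leibniz rule, $\int V\phi\,dm=\int\ol V\phi\,dm=0$ for test functions of the form $\phi_0(z)\phi_1(w)\phi_2(w')$, and hence for all test functions. We claim that
\begin{equation}\label{eq:stokes}
 \int d\beta(V,\ol V)\,dm=0
\end{equation}
for every smooth compactly supported one-form $\beta$. For $\beta=\phi\,dz_k$ this is the identity just stated. For $\beta=\phi\,dw$ the integrand is $-p_j(z,w)\ol V\phi$, and Lemma~\ref{lem:L2} gives
\[
 -\int p_j\,\ol V\phi\,dm=-\lim_n\int p_j^n\,\ol V\phi\,dm=\lim_n\int\phi\,\ol V_jp^n_j\,dm=0.
\]
The other cases follow by symmetry and conjugation.

Put $\xi_n=p^n_j(z,w)-p_j^n(z,w')$. Then $\xi_n\to\xi$ uniformly and $\ol V\xi_n\to0$ in $L^2(m)$. Let $g$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\delta]$ and to $1$ on $[2\delta,\infty)$, where $\delta>0$. Where $\xi_n\neq0$, set
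\[
 u_n=\log|\xi_n|-\Phi,\qquad \beta_n=\frac{d\xi_n}{\xi_n}-2\partial\Phi.
\]
We have $du_n=\operatorname{Re}\beta_n$ and $d\beta_n=2\partial\bar\partial\Phi$. The forms $g(u_n)\beta_n$, extended by zero, are smooth and supported in a fixed compact subset of $\mathbf B$. Applying \eqref{eq:stokes} to them gives
\[
 4\int g(u_n)\,\mathcal L\Phi\,dm
 =\int g'(u_n)\bigl(|\beta_n(V)|^2-|\beta_n(\ol V)|^2\bigr)dm
 \ge-\int g'(u_n)\frac{|\ol V\xi_n|^2}{|\xi_n|^2}\,dm.
\]
On the support of $g'(u_n)$ we have $|\xi_n|\ge e^{\min\Phi}$, so the last integral tends to zero. Let $n\to\infty$, and then $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:loglip}
Near the origin of an adapted chart,
\[
 |p(z,w)-p(z,w')|\le C|w-w'|\log\frac1{|w-w'|}.
\]
\end{lemma}

\begin{proof}
Let $b=1-|z|^2-|w|^2-|w'|^2$. Then $\mathcal L(-\log b)\le|V|^2/b^2\le3/b^2$. Fix a smooth subharmonic function $g_0$ on $\C$ that equals $\log|\cdot|$ outside the unit disc. For $0<\eps<1$ set
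\[
 \ell=g_0(\chi/\eps)+\log\eps-2,\qquad \Phi=\ell+\log(-\ell)+\log(4e^2/b).
\]
We have $\ell\le-1$ on $\mathbf B$, and
\[
 \mathcal L\Phi\le\Bigl(1+\frac1\ell\Bigr)\mathcal L\ell-\frac{|V\ell|^2}{\ell^2}+\frac3{b^2}.
\]

Consider a point where $|\xi|>e^\Phi$. If $|\chi|\ge\eps$, then $\ell=\log|\chi|-2$, and the inequality $|\xi|>e^\Phi$ means that
\begin{equation}\label{eq:bad}
 b\,|\xi|>4|\chi|\,(2-\log|\chi|).
\end{equation}
Here $\mathcal L\ell=0$ and $|V\ell|=|\xi|/(2|\chi|)>2|\ell|/b$, so $\mathcal L\Phi\le-1$. If $|\chi|<\eps$, then $0\le\mathcal L\ell\le C|\xi|^2/\eps^2$ and $1/b\le|\xi|e^{-\ell}\le C|\xi|/\eps$, so $\mathcal L\Phi\le C|\xi|^2/\eps^2$.

By Lemma~\ref{lem:comparison}, the set where $|\chi|\ge\eps$ and \eqref{eq:bad} holds has $m$-measure at most
\[
 C\eps^{-2}\int_{\{|\chi|<\eps\}}|\xi|^2\,dm.
\]
This tends to zero by Lemma~\ref{lem:flux}. The open set defined by \eqref{eq:bad} is thus $m$-null. Since $m$ has full support, it is empty.
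\end{proof}

\subsection{Construction of the leaves}
Let $\gamma$ be a polygonal path near the origin of the $z$-space, of length at most a small constant $r$. By Lemma~\ref{lem:loglip} and Osgood's criterion, the equation $\dot w=p(\gamma,w)\cdot\dot\gamma$ has unique solutions. It defines a local homeomorphism $h_\gamma$ of the $w$-plane. For small $r$, the same lemma gives
\begin{equation}\label{eq:holder}
 |h_\gamma(w)-h_\gamma(w')|\le|w-w'|^{\exp(-Cr)}\le|w-w'|^{1/2}.
\end{equation}
For small $v\in\C^2$, put $H_v(z,w)=(z+v,h_{[z,z+v]}(w))$.

\begin{lemma}\label{lem:commute}
Near the origin, the maps $H_v$ preserve $\sigma$ and commute with one another.
\end{lemma}

\begin{proof}
The first assertion is the usual uniqueness statement for the continuity equation. Mollifying $p$ in $w$ at scale $\eps$ gives a map $p_\eps$ with $|p-p_\eps|\le C\eps\log(1/\eps)$ and $|d_wp_\eps|\le C\log(1/\eps)$. Transport a test function along $\gamma$ by the flow of $p_\eps$. Its gradient stays below $C\eps^{-Cr}$, so the right side of \eqref{eq:transport} is $O(\eps^{1-Cr}\log(1/\eps))$. These flows converge to the flow of $p$ as $\eps\to0$. For $Cr<1$ it follows that $h_\gamma$ carries the initial slice of $\sigma$ to the final one.

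Fix small $v,v'$. For an integer $k\ge1$ define
\[
 D_k(x)=\bigl|H_{v/k}H_{v'/k}(x)-H_{v'/k}H_{v/k}(x)\bigr|.
\]
One passes from $H_vH_{v'}=H_{v/k}^kH_{v'/k}^k$ to $H_{v'}H_v$ by $k^2$ transpositions of adjacent factors. By \eqref{eq:holder},
\[
 D_1(x)\le\sum_{l=1}^{k^2}D_k(G_lx)^{1/2},
\]
where each $G_l$ is a word in $H_{v/k}$ and $H_{v'/k}$, and so preserves $\sigma$. As $D_1$ is continuous and $\sigma$ has full support, it suffices to prove that, near the origin,
\begin{equation}\label{eq:defect}
 \int D_k^{1/2}\,d\sigma=o(k^{-2}).
\end{equation}

Let $A=12/\log(1/\theta)$ and $n=\lceil A\log k\rceil$, so that $\theta^{n/2}\le k^{-6}$. Call $x$ \emph{good} if $N_l(x)\le k^{0.9}$ for $0\le l\le n$. By \eqref{eq:mass}, the remaining points have $\sigma$-measure at most $Ck^{-1.8}(\log k)^{d+1}$. Since $D_k\le C/k$ everywhere, they contribute $O(k^{-2.3}(\log k)^{d+1})$ to \eqref{eq:defect}.

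Now let $x$ be good, and let $y,y'$ be the two points in the definition of $D_k(x)$. Each is joined to $x$ by a path tangent to $E^{cs}$ of length at most $C/k$. Choose $\eps_0>0$ such that $\log N_1$ varies by at most $1/(20A)$ on sets of diameter $\eps_0$. Suppose that $l\le n$ and that the images of these paths under $f^0,\dots,f^{l-1}$ have length at most $\eps_0$. Since $N_l$ is a multiplicative cocycle, on the paths we have
\[
 N_l\le e^{l/(20A)}N_l(x)\le Ck^{0.95}.
\]
Their images under $f^l$ therefore have length at most $Ck^{-0.05}$, which is less than $\eps_0$ for large $k$. By induction, $\operatorname{dist}(f^ly,f^ly')\le Ck^{-0.05}$ for all $l\le n$.

The points $y,y'$ have the same $z$-coordinate, so the chord between them is uniformly transverse to $E^{cs}$. Take a cone field around $E^u$ that contains these chords and is transverse to $E^{cs}$. By \eqref{eq:rates}, some $Df^{n_0}$ maps it strictly into itself and expands its vectors by more than $\theta^{-n_0/2}$. The map $f^{n_0}$ has the same two properties on sufficiently short chords. Hence
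\[
 \operatorname{dist}(f^ny,f^ny')\ge C^{-1}\theta^{-n/2}D_k(x),
\]
and $D_k(x)\le Ck^{-6}$. The good points thus contribute $O(k^{-3})$, which proves \eqref{eq:defect}.
\end{proof}

Let $e_1,\dots,e_4$ be a real basis of $\C^2$. For $z=\sum t_ae_a$, define $h_z$ by
\[
 (z,h_z(w))=H_{t_1e_1}\cdots H_{t_4e_4}(0,w).
\]
Since the factors commute, $\partial_{t_a}h_z(w)=p(z,h_z(w))\cdot e_a$ for every $a$. So $z\mapsto h_z(w)$ is $C^1$ with complex-linear differential. It is therefore holomorphic, and
\begin{equation}\label{eq:motion}
 \partial_{z_j}h_z(w)=p_j(z,h_z(w)),\qquad h_0(w)=w.
\end{equation}
The map $(z,w)\mapsto(z,h_z(w))$ is a local homeomorphism. By Osgood's criterion, a curve tangent to $E^{cs}$ stays in one of the graphs $z\mapsto h_z(w)$. These graphs are thus the plaques of a foliation $W^{cs}$, and Theorem~\ref{thm:int} follows.

\section{Proof of Theorem~\ref{thm:CY}}\label{sec:CY}
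The first lemma needs neither an invariant volume nor an inequality between $\lambda_1$ and $\lambda_2$.

\begin{lemma}\label{lem:bott}
If $E^{cs}$ is holomorphic, then $c_1(TX/E^{cs})=0$ in $H^2(X,\R)$.
\end{lemma}

\begin{proof}
Put $Q=TX/E^{cs}$. The Lie bracket defines an invariant tensor $\Lambda^2E^{cs}\to Q$. Its norm is at most $CS_nN_n/U_n$ for every $n$, so it vanishes and $E^{cs}$ is integrable.

As in \cite[Section~2.1]{Zha}, extend the Bott partial connection to a smooth connection on $Q$ whose connection form is $a\,dw$ in every foliation chart with $E^{cs}=\ker dw$. Its curvature $R=da\wedge dw$ satisfies $R\wedge R=0$ and $R\wedge T=0$, where $T$ is given by Lemma~\ref{lem:green}. Hence $c_1(Q)^2=c_1(Q)[T]=0$.

Since $[T]$ is nef, the form $(\alpha,\beta)\mapsto\alpha\cdot\beta\cdot[\omega]$ is positive semidefinite on the span of $c_1(Q)$ and $[T]$. By the Hodge index theorem this form is Lorentzian on $H^{1,1}(X,\R)$, so $c_1(Q)$ is a multiple of $[T]$. But $f^*$ fixes $c_1(Q)$ and multiplies $[T]$ by $\lambda>1$.
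\end{proof}

\subsection{The antiholomorphic derivative of $E^{cs}$}
In this subsection $f$ satisfies the assumptions of Theorem~\ref{thm:int}. The tensor $\bar\partial E^{cs}$ is the twist of the foliation $W^{cs}$, in the sense of Bedford and Burns \cite{BB}. Consider the H\"older line bundle
\[
 L=(\ol{E^u})^*\otimes(E^c)^*\otimes E^u,
\]
on which $f$ acts through its derivative.

\begin{lemma}\label{lem:twist}
The bundle $E^{cs}$ is $C^1$. The only possibly nonzero component of $\bar\partial E^{cs}$ is a continuous invariant section $\mu$ of $L$. It satisfies
\begin{equation}\label{eq:mu}
 |\mu(x)|=N_n(x)\,|\mu(f^nx)|,
\end{equation}
and its zero set is saturated by $W^s$ and $W^u$.
\end{lemma}

\begin{proof}
\emph{Boundedness.} In the chart $\Psi_y$, the maps $h_z$ of \eqref{eq:motion} form a holomorphic motion of uniform size. Restrict $z$ to the $j$th coordinate axis. By \cite{MSS} and \cite[Theorem~2]{BR}, $h_z$ is quasiconformal, and its Beltrami coefficient $b_z$ is a holomorphic function of $z$ with values in the unit ball of $L^\infty$. As $z\to0$, the functions $\partial_wh_z$ are bounded in $L^2_{\rm loc}$ and converge weakly to $1$. Dividing $\partial_{\bar w}h_z=b_z\,\partial_wh_z$ by $z_j$ and passing to the limit gives
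\[
 \partial_{\bar w}p_j(0,\cdot)=\partial_{z_j}b_z|_{z=0}\in L^\infty
\]
in the sense of distributions, with a bound independent of $y$.

So $E^{cs}$ is of class $W^{1,2}_{\rm loc}$ on every unstable leaf. Its leafwise antiholomorphic derivative $\mu$, evaluated at leafwise Lebesgue points, is a bounded measurable section of $(\ol{E^u})^*\otimes\Hom(E^{cs},E^u)$. It is invariant by the chain rule. The norm of its $E^s$-component at $x$ is $S_n(x)$ times the corresponding norm at $f^nx$, so this component vanishes. Thus $\mu$ is a section of $L$ and satisfies \eqref{eq:mu}.

\smallskip
\emph{Holonomy invariance.} A H\"older cocycle on a line bundle has unstable holonomies \cite[Proposition~4.2]{KS}. These are linear isomorphisms $\Pi_{xy}\colon L_x\to L_y$, for $y\in W^u(x)$, that are compatible with composition and with the action of $f$. For $y\in W^u_{\rm loc}(x)$ they are continuous in $(x,y)$ and H\"older close to the identity. We apply the Hopf argument to them.

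Choose increasing compact sets $K_i$, with union of full volume, such that $\mu|_{K_i}$ is continuous and $|\mu|\in\{0\}\cup[1/i,\infty)$ on $K_i$. By Birkhoff's theorem, almost every backward orbit visits some $K_i$ with frequency greater than $1/2$. Let $x,y$ be two such points on one unstable leaf. Then $f^{-n}x$ and $f^{-n}y$ both lie in a fixed $K_i$ for infinitely many $n$, and along these $n$,
\[
 \mu(f^{-n}y)-\Pi_{f^{-n}x\,f^{-n}y}\,\mu(f^{-n}x)\longrightarrow0.
\]
If $\mu(x)=0$, this forces $\mu(y)=0$. Otherwise the ratio $\mu(y)/\Pi_{xy}\mu(x)$, which is unchanged by iteration, equals $1$. By absolute continuity of $W^u$, for almost every $x$ we have $\mu(y)=\Pi_{xy}\mu(x)$ at almost every $y\in W^u(x)$.

\smallskip
\emph{Continuity.} The distribution $\partial_{\bar w}p(0,\cdot)$ in the chart $\Psi_x$ depends continuously on $x$, because $E^{cs}$ is continuous. For a dense set of $x$ it is given by a section $y\mapsto\Pi_{xy}a(x)$, with $a(x)\in L_x$ uniformly bounded. Passing to limits, the same holds for every $x$. The vector $a(x)$ is determined by the distribution, so it is continuous in $x$. We replace $\mu$ by this continuous version, which is invariant under all unstable holonomies. The Hopf argument in forward time, together with continuity, shows that it is also invariant under all stable holonomies. Its zero set is therefore saturated by both foliations.

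\smallskip
\emph{Differentiability.} In the charts $\Psi_x$ the functions $\partial_{\bar w}p(0,\cdot)$ are now uniformly H\"older. By Schauder's estimate, $p(0,\cdot)$ is uniformly $C^{1+\alpha}$ for some $\alpha>0$, and hence depends continuously on $x$ in the $C^1$ topology. So the derivative of $E^{cs}$ along $W^u$ is continuous on $X$. By \eqref{eq:motion} and Cauchy's formula, $E^{cs}$ is holomorphic along $W^{cs}$, with derivative continuous on $X$. Any two nearby points are joined by an arc in $W^{cs}$ followed by an arc in $W^u$, of total length comparable to their distance. It follows that $E^{cs}$ is $C^1$, and $\bar\partial E^{cs}$ vanishes on $\ol{E^{cs}}$.
\end{proof}

\begin{lemma}\label{lem:zero}
Either $E^{cs}$ is holomorphic, or $Z=\{\mu=0\}$ is a finite, possibly empty, union of disjoint complex $2$-tori tangent to $E^s\oplus E^u$.
\end{lemma}

\begin{proof}
Since $p$ is $C^1$, so is $h(z,w)=h_z(w)$, and each $h_z$ is a diffeomorphism onto its image. The derivatives $h_w$ and $h_{\bar w}$ are holomorphic in $z$, being locally uniform limits of combinations of difference quotients. Differentiating \eqref{eq:motion} in $w$ and $\bar w$ gives
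\[
 h_w\,\partial_{z_j}h_{\bar w}-h_{\bar w}\,\partial_{z_j}h_w
 =\bigl(|h_w|^2-|h_{\bar w}|^2\bigr)\,(\partial_{\bar w}p_j)(z,h).
\]
The left side is holomorphic in $z$, and $Z=\{\partial_{\bar w}p=0\}$. Thus $Z$ meets each leaf of $W^{cs}$ in an analytic subset.

If $Z$ contains an open piece of such a leaf, it contains the whole leaf and, by saturation under $W^u$, a neighborhood of it. In that case the interior of $Z$ is nonempty and saturated by both $W^{cs}$ and $W^u$. So $Z=X$, and $E^{cs}$ is holomorphic.

Otherwise $Z$ meets every plaque of $W^{cs}$ in a proper analytic subset saturated by $W^s$, that is, in a locally finite union of disjoint stable discs. Near $x\in Z$ we then have
\begin{equation}\label{eq:Z}
 Z=\bigcup_{y\in W^s_{\rm loc}(x)}W^u_{\rm loc}(y).
\end{equation}
This is a topological $4$-manifold. Its intersection with a nearby plaque is a holonomy image of $W^s_{\rm loc}(x)$. This intersection is connected, and so lies in a single stable disc. Hence any two points of $Z$ near $x$ are joined by a stable arc and an unstable arc, of total length comparable to their distance. The directions of chords of $Z$ therefore approach $E^s_x\oplus E^u_x$ as their endpoints approach $x$.

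In a chart, the projection of $Z$ to this plane is thus locally injective, and it is open by invariance of domain. So $Z$ is locally a $C^1$ graph tangent to $E^s\oplus E^u$. It is therefore a compact complex surface. An iterate of $f$ is Anosov on each of its components, which are tori by \cite[Theorem~A]{Ghy}.
\end{proof}

\subsection{Chern classes}
Suppose now that $X$ is simply connected and $K_X$ is trivial. Then $f$ preserves the volume defined by a holomorphic $3$-form. After possibly inverting $f$, the assumptions of Theorem~\ref{thm:int} hold.

Neither $E^{cs}$ nor $E^{cu}$ is holomorphic. Otherwise Lemma~\ref{lem:bott}, applied to $f$ or $f^{-1}$, would give a quotient line bundle of $TX$ with zero real Chern class. On a simply connected compact K\"ahler manifold this bundle is trivial, so we would obtain a nonzero holomorphic one-form, which is impossible.

In particular $\mu\not\equiv0$. By \eqref{eq:mu}, $N_n\ge|\mu|/\sup|\mu|$. As $\supp T=X$, the left side of \eqref{eq:mass} is bounded away from zero, and hence $\lambda_1(f)=\lambda_2(f)$. Lemmas~\ref{lem:twist} and~\ref{lem:zero} therefore apply to $f^{-1}$ as well. They give a continuous section $\mu'$ of $(\ol{E^s})^*\otimes(E^c)^*\otimes E^s$ whose zero set $Z'$ is a finite union of tori.

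Both $Z$ and $Z'$ are saturated by $W^s$ and $W^u$. By \eqref{eq:Z}, a component of $Z$ and a component of $Z'$ are equal or disjoint. Write $D=Z\cup Z'$ as a disjoint union of tori $D_i$. By adjunction their normal bundles are trivial, so
\begin{equation}\label{eq:DD}
 [D_i]\cdot[D_k]=0\qquad\text{for all }i,k.
\end{equation}
On $X\setminus D$ the sections $\mu$ and $\mu'$ do not vanish. In $H^2(X\setminus D,\R)$ we thus have
\[
 2c_1(E^u)=c_1(E^c)=2c_1(E^s),\qquad c_1(E^s)+c_1(E^c)+c_1(E^u)=0,
\]
and all three classes restrict to zero. By the Thom--Gysin sequence, they lie in the span of the $[D_i]$. Now \eqref{eq:DD} and the Whitney formula give $c_2(X)=0$ in real cohomology. A Ricci-flat K\"ahler metric on $X$, which exists by \cite{Yau}, is then flat. This contradicts simple connectedness and proves Theorem~\ref{thm:CY}.

\section{Proof of Theorem~\ref{thm:fib} and Theorem~\ref{thm:main}}\label{sec:fib}
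By a \emph{Mori divisor} we mean the exceptional divisor of a bimeromorphic contraction of a $K_X$-negative extremal ray. We use the following results on a smooth compact K\"ahler threefold $X$.

\begin{enumerate}[(a)]
\item A Mori divisor is a plane, a smooth quadric, a quadric cone, or a $\PP^1$-bundle over a smooth curve. If $X$ is not uniruled and $K_X$ is not nef, then $X$ contains a Mori divisor \cite{Mor,Pet,HP}.
\item If $X$ is not uniruled, its Kodaira dimension $\kappa(X)$ is nonnegative. If $K_X$ is nef, it is semiample. These are theorems of Miyaoka and Kawamata in the projective case; see \cite{HP,CHP,DO,GP} for the K\"ahler case.
\item If $\kappa(X)\ge1$, every automorphism acts with finite order on the image of each pluricanonical map \cite[Theorem~A]{NZ}.
\item If $X$ is uniruled and not projective, the base of its maximal rationally connected fibration is a surface; see \cite[Section~1]{HP}.
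\item Let $X$ be projective, and let $g$ be an automorphism with $\lambda_1(g)>1$. Then $K_X$ is nef, or an iterate of $g$ permutes the fibers of a dominant rational map to a surface, or an iterate of $g$ preserves a Mori divisor. This is contained in the detailed form of the main theorem in \cite[Section~1]{Les}.
\end{enumerate}

We also use the following consequence of Riemann's extension theorem: a continuous subbundle of $TX$ that is holomorphic outside a proper analytic subset is holomorphic.

\begin{lemma}\label{lem:curves}
If $Y\subset X$ is a compact complex curve and the areas of $f^n(Y)$, $n\in\Z$, are bounded, then $Y$ is tangent to $E^c$ at its smooth points. Moreover, no Mori divisor is periodic under $f$.
\end{lemma}

\begin{proof}
If a small disc in $Y$ is transverse to $E^{cs}$, the area of its image under $f^n$ is at least $C^{-1}\theta^{-2n}$ for $n\ge0$. So $Y$ is tangent to $E^{cs}$. Using $f^{-1}$, it is also tangent to $E^{cu}$.

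For each surface listed in (a), the automorphism group acts on rational homology in degree two through a finite group. All curves in a periodic Mori divisor would therefore have iterates of bounded area, and would be tangent to $E^c$. This is impossible, since a projective surface contains curves that cross transversely at a smooth point.
\end{proof}

\subsection{The uniruled case}
Suppose that $X$ is uniruled. Then an iterate of $f$ permutes the fibers of a dominant meromorphic map to a surface. This follows from (d) if $X$ is not projective. If $X$ is projective, it follows from (e) and Lemmas~\ref{lem:green} and~\ref{lem:curves}, since $K_X$ is not nef. The iterates of a very general fiber all have the same homology class. By Lemma~\ref{lem:curves} and continuity, $E^c$ is tangent to the fibers on a Zariski open set. Hence $E^c$ is holomorphic.

We can now choose the smooth plane field $P_0$ in \eqref{eq:chain} to contain $E^c$. The values of $\bar\partial P_0$ then vanish on $E^c$. In \eqref{eq:chain} we may therefore replace $Df^n|_{P_n}$ by the induced map $P_n/E^c\to P_0/E^c$, whose norm is at most $CS_n$. This gives
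\[
 |\bar\partial P_n|\le CU_n^{-1}\cdot U_n\cdot S_n\longrightarrow0
\]
uniformly. So $E^{cs}=\lim P_n$ is holomorphic, and likewise $E^{cu}$.

Let $g\colon\PP^1\to X$ be a nonconstant holomorphic map. By Lemma~\ref{lem:bott}, the bundles $g^*(TX/E^{cs})$ and $g^*(TX/E^{cu})$ have degree zero, so they receive no nonzero map from $T\PP^1$. Thus every rational curve is a leaf of the holomorphic foliation tangent to $E^c$. A uniruled compact K\"ahler manifold has a rational curve through every point, so all the leaves are copies of $\PP^1$.

By Reeb stability, the leaves are the fibers of a holomorphic submersion $\pi\colon X\to Y$ onto a compact surface. It is a $\PP^1$-bundle by the Fischer--Grauert theorem. The two summands of
\[
 \pi^*TY=(E^{cs}/E^c)\oplus(E^{cu}/E^c)
\]
are constant along each fiber, because every holomorphic endomorphism of a trivial bundle on $\PP^1$ is constant. They descend to an Anosov splitting for the automorphism induced on $Y$. By \cite[Theorem~A]{Ghy}, we are in case (ii).

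\subsection{The non-uniruled case}
Suppose that $X$ is not uniruled and $c_1(X)\ne0$. By (b), some system $|kK_X|$ is nonempty. A Mori divisor is covered by $K_X$-negative curves, so it lies in the base locus of this system, and is therefore periodic. By Lemma~\ref{lem:curves} and (a), $K_X$ is nef. It is semiample by (b), and $\kappa(X)\ge1$ because $c_1(X)\ne0$.

Let $\phi\colon X\to B$ be the canonical fibration, with normal base and connected fibers. By (c) we may pass to an iterate and assume that $\phi\circ f=\phi$. Then $d\phi$ vanishes on $E^s\oplus E^u$. So $B$ is a smooth curve, and $E^s\oplus E^u=\ker d\phi$ outside the critical set. This bundle is therefore holomorphic and integrable everywhere.

Near any point, in a suitable coordinate on $B$, we have $\phi=t^k$. Here $t$ is a submersion defining the foliation, and $k$ is the multiplicity of the fiber. The reduced fibers are thus smooth surfaces on which $f$ is Anosov. By \cite[Theorem~A]{Ghy} they are tori, and $f$ has a finite nonempty set of fixed points on each.

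It follows that the fixed point set of $f$ contains an irreducible curve $\Sigma$ that maps onto $B$. Near a point of $\Sigma$ we have $t\circ f=\zeta t$ with $\zeta^k=1$. Since $t$ is not constant on $\Sigma$, we have $\zeta=1$. By hyperbolicity along the fibers and the implicit function theorem, $\Sigma$ is smooth and $t$ is a local coordinate on it.

Let $X'$ be the normalization of $X\times_B\Sigma$. This fiber product has local equation $t^k=t'^k$, where $t'$ is a coordinate on $\Sigma$. Hence $X'\to X$ is \'etale, and $\pi\colon X'\to\Sigma$ is a submersion whose fibers are tori. The map $f\times\id$ lifts to $X'$ and fixes the diagonal section pointwise. Taking this section as the origin, the lift is linear and hyperbolic on each fiber.

It remains to determine the genus of $\Sigma$. Write $X'=\mathcal V/\mathbb L$, where $\mathcal V\to\Sigma$ is a holomorphic vector bundle and $\mathbb L$ is a local system of lattices. The map $f$ splits $\mathcal V$ into holomorphic line bundles $\mathcal V^s,\mathcal V^u$, and splits $\mathbb L\otimes\R$ into corresponding flat bundles of rank two. Over the universal cover $\widetilde\Sigma$, a positively oriented flat basis of each summand has the form $(e_*,\tau_*e_*)$ for $*=s,u$. Here $e_*$ is a holomorphic frame of $\mathcal V^*$, and
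\[
 \tau_s,\tau_u\colon\widetilde\Sigma\longrightarrow\HH
\]
are holomorphic maps to the upper half-plane. The family is locally trivial exactly when both maps are constant.

If one of them is not constant, $\Sigma$ has genus at least two by Liouville's theorem. If both are constant, $\mathcal V$ is flat and $c_1(X')=\pi^*c_1(\Sigma)$. Then $\kappa(X')\ge1$ again forces the genus to be at least two. This proves Theorem~\ref{thm:fib}.

\subsection{Completion of the classification}
If $c_1(X)=0$ in real cohomology, the Beauville--Bogomolov theorem \cite{Bea} gives a finite \'etale cover of one of three types: a torus, a product of a K3 surface and an elliptic curve, or a simply connected threefold with trivial canonical bundle. An iterate of $f$ lifts to this cover. Theorem~\ref{thm:CY} excludes the third type. In the second, the lift is a product of automorphisms of the factors, because a K3 surface has no nonzero holomorphic vector fields or one-forms. The elliptic direction must be $E^c$, so the automorphism of the K3 surface is Anosov, contrary to \cite[Theorem~A]{Ghy}. This leaves case (i). Together with Theorem~\ref{thm:fib}, we obtain the trichotomy of Theorem~\ref{thm:main}.

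In cases (i) and (ii), the bundles $E^c$, $E^{cs}$ and $E^{cu}$ are holomorphic and integrable. In case (iii), use a local coordinate $z$ on $\widetilde\Sigma$ and the fiber coordinates $w_s,w_u$ given by $e_s,e_u$. The flat sections
\[
 w_s=r_1+r_2\tau_s(z),\qquad w_u=r_3+r_4\tau_u(z)\qquad(r\in\R^4)
\]
define an invariant foliation transverse to the fibers. Since $f$ acts trivially on the base, the derivatives $Df^n$, $n\in\Z$, are uniformly bounded along it. So it is tangent to $E^c$, which is therefore given by
\begin{equation}\label{eq:betti}
 dw_*=\frac{\tau_*'(z)\operatorname{Im}w_*}{\operatorname{Im}\tau_*(z)}\,dz\qquad(*=s,u).
\end{equation}
This distribution is real analytic. It is holomorphic if $\tau_s$ and $\tau_u$ are constant, and otherwise it is not holomorphic on any nonempty open set. The two equations for the flat sections, taken separately, define invariant foliations tangent to $E^{cu}$ and $E^{cs}$. These properties descend from the finite cover, and Theorem~\ref{thm:main} follows.

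\section{Three examples}\label{sec:ex}

\subsection{A projective threefold with non-holomorphic $E^c$}
We prove Theorem~\ref{thm:example} using a classical family of abelian surfaces over a Shimura curve \cite{KuS}. Let $a\mapsto a'$ be the Galois conjugation of $\Z[\sqrt2]$, and set
\[
 \mathcal R=\left\{\begin{pmatrix}a&b\\3b'&a'\end{pmatrix}:a,b\in\Z[\sqrt2]\right\}\subset M_2(\R).
\]
Since $3$ is inert in $\Q(\sqrt2)$, this is an order in a quaternion division algebra. Its elements of determinant one form a cocompact lattice in $\mathrm{SL}_2(\R)$. Let $\Gamma$ be a torsion-free subgroup of finite index in this lattice.

For $\tau\in\HH$, the set $\Lambda_\tau=\mathcal R\binom\tau1$ is a lattice in $\C^2$. If $\gamma\in\Gamma$ has bottom row $(c,d)$, then $\Lambda_{\gamma\tau}=(c\tau+d)^{-1}\Lambda_\tau$. So
\[
 \gamma\cdot(\tau,w)=\bigl(\gamma\tau,(c\tau+d)^{-1}w\bigr)
\]
defines an action of $\Gamma$ on the family of tori $\C^2/\Lambda_\tau$. The quotient is a compact threefold $X$ fibered over $\Gamma\backslash\HH$.

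For $x,y\in\mathcal R$ with rows $x_1,x_2$ and $y_1,y_2$, the alternating form
\[
 \frac1{2\sqrt2}\Bigl(\det(x_1,y_1)+\frac13\det(x_2,y_2)\Bigr)
\]
is integral and invariant under right multiplication by $\Gamma$. Up to sign, it is a polarization of every fiber. A polarized family of abelian varieties with a zero section over a compact curve is projective, so $X$ is projective.

The matrix $\operatorname{diag}(3+2\sqrt2,\,3-2\sqrt2)$ is a unit of $\mathcal R$. It preserves every $\Lambda_\tau$ and commutes with the action of $\Gamma$, so it defines an automorphism $f$ of $X$. This map is hyperbolic on the fibers, acts trivially on the base, and preserves the foliation by flat sections. Hence it is partially hyperbolic, and $E^c$ is given by \eqref{eq:betti} with $\tau_s=\tau_u=\tau$. So $E^c$ is not holomorphic on any nonempty open set, and (C3) fails.

In each of the three classes of (C1), the center distribution is holomorphic: it is linear, tangent to a holomorphic fibration, or tangent to a holomorphic flow. Holomorphicity is unaffected by finite covers and iterates, so (C1) fails as well.

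\subsection{A non-K\"ahler threefold}\label{sec:OT}
The field $K=\Q(\sqrt[5]2)$ has one real embedding $\iota_0$ and two conjugate pairs of complex embeddings, represented by $\iota_1,\iota_2$. By Dirichlet's theorem there are multiplicatively independent units $u,v$ with $\iota_0(u),\iota_0(v)>0$. The group $\mathcal O_K\rtimes\langle u\rangle$ acts affinely on $\HH\times\C^2$ through $(\iota_0,\iota_1,\iota_2)$. The quotient $X$ is a compact non-K\"ahler threefold \cite{OT}.

Define $a_1,a_2\in\R$ by $|\iota_k(u)|=\iota_0(u)^{-a_k}$. Then $a_1+a_2=1/2$, and the metric
\[
 y^{-2}|dz|^2+y^{2a_1}|dw_1|^2+y^{2a_2}|dw_2|^2,\qquad y=\operatorname{Im}z,
\]
descends to $X$. Multiplication by $v$ normalizes the group and induces an automorphism $f$ of $X$. It multiplies lengths in the three coordinate directions by
\[
 1,\qquad m_1=\iota_0(v)^{a_1}|\iota_1(v)|,\qquad m_2=\iota_0(v)^{a_2}|\iota_2(v)|=m_1^{-1}.
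\]
If $m_1=1$, the logarithmic embeddings of $u$ and $v$ would be proportional, contrary to their independence. So $f$ is partially hyperbolic.

The stabilizer of $\HH\times\{w\}$ contains no nontrivial translation, so it is trivial or cyclic. The center leaves are therefore noncompact hyperbolic Riemann surfaces. In the models of (C1), and in cases (i) and (ii), the center leaves are compact or covered by $\C$. The stabilizer of $\{z\}\times\C^2$ is trivial, so $E^s\oplus E^u$ has no compact leaf, which rules out (iii). These observations also apply to finite covers and iterates.

\subsection{A fibered fourfold}\label{sec:four}
The last example is a variant of the Blanchard--Calabi construction used in \cite{XZ}. Let $R=\Z[\alpha]$ with $\alpha^3=\alpha+1$, and let $\iota_0,\iota_1$ be a real and a nonreal embedding. Then $\alpha$ is a unit and $|\iota_1\alpha|<1<\iota_0\alpha$. Over $\PP^1$, with homogeneous coordinates $[x:y]$, consider $\mathcal V=\mathcal O\oplus\mathcal O(1)\oplus\mathcal O(1)$. To $(a,b)\in(R\otimes\R)^2$ associate the holomorphic section
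\[
 s_{a,b}=\bigl(\iota_0a+i\,\iota_0b,\quad(\iota_1a)x+(\iota_1b)y,\quad(\ol{\iota_1b})x-(\ol{\iota_1a})y\bigr).
\]
The two linear forms have determinant $-|\iota_1a|^2-|\iota_1b|^2$. So $s_{a,b}$ vanishes nowhere unless $(a,b)=0$, and these sections trivialize $\mathcal V$ as a real bundle. The quotient $X$ of $\mathcal V$ by the sections with $(a,b)\in R^2$ is thus a compact complex fourfold, real analytically isomorphic to $\mathbb T^6\times\PP^1$.

The bundle map $\operatorname{diag}(\iota_0\alpha,\iota_1\alpha,\ol{\iota_1\alpha})$ sends $s_{a,b}$ to $s_{\alpha a,\alpha b}$. It induces a biholomorphism of $X$, which is the product of a hyperbolic automorphism of $\mathbb T^6$ and the identity of $\PP^1$. This is a fibered partially hyperbolic map, and the zero section is a center leaf. Its normal bundle is $\mathcal V$, which has degree two. A compact leaf of a holomorphic foliation by curves has a flat normal bundle, hence one of degree zero. So $E^c$ is not holomorphic, which answers the question of \cite{XZ} in dimension four.

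\end{document}
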